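\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Symplectic weak Fano six-manifolds are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact symplectic six-manifold is weak Fano if $c_1^3>0$ and its symplectic form can be joined, through symplectic forms, to a possibly degenerate closed two-form representing $c_1$. Weak Fano threefolds in algebraic geometry are simply connected, rationally connected and have $c_1^3\leq 72$. We show that symplectic weak Fano six-manifolds can have any finitely presented fundamental group and arbitrarily large $c_1^3$, while not being uniruled. The degree $c_1^3$ is also unbounded among blow-ups of $\CP^3$ along one surface, and among examples with a Hamiltonian circle action. The examples are made by blowing up a surface inside a hyperk\"ahler hypersurface and inflating along the proper transform. A local version of the construction adds an arbitrary amount of volume inside any Darboux ball.
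\end{abstract}

\section{Overview}

A symplectic Fano manifold is a compact symplectic manifold with $[\omega]=c_1$. In dimension $4$ these are the ten del Pezzo surfaces, whereas in dimension $12$ and above hyperbolic geometry supplies infinitely many \cite{Re,FP1}. Fine and Panov \cite{FP2} asked whether there are finitely many in dimension $6$, and in which dimension their volume first becomes unbounded. They conjectured finiteness in dimension $6$ for manifolds which are uniruled, and in particular for those with a Hamiltonian circle action.

The two results behind this question, one for symplectic four-manifolds and one for algebraic threefolds, hold under a weaker hypothesis.

\begin{definition}\label{def}
A compact connected symplectic manifold $(X^{2n},\omega)$ is \emph{weak Fano} if $c_1^n>0$ and there is a smooth path of closed two-forms $\omega_t$, $t\in[0,1]$, such that $\omega_1=\omega$, the form $\omega_t$ is symplectic for every $t>0$, and $[\omega_0]=c_1$.
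\end{definition}

In particular, $X$ has symplectic forms whose classes are as close to $c_1$ as we please. A weak Fano four-manifold has $c_1\cdot[\omega_t]>0$ for small $t$. By the theorem of Liu and Ohta--Ono \cite{Liu,OO}, which rests on the work of Taubes, it is rational or ruled. Since $c_1^2>0$ it is diffeomorphic to a del Pezzo surface. In algebraic geometry, a smooth projective threefold with $-K$ nef and big satisfies Definition \ref{def}, by the base-point-free theorem. Such threefolds are simply connected \cite{Ta}, are rationally connected \cite{Zh}, have bounded anticanonical models \cite{KMMT} and satisfy $c_1^3\leq72$ \cite{Pr}. Our main result is that none of this survives for symplectic six-manifolds.

\begin{theorem}\label{main}
Let $G$ be a finitely presented group and $b$ an integer. There is a symplectic weak Fano six-manifold $X$ with $\pi_1(X)\cong G$ and $c_1^3>b$ which is not uniruled.
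\end{theorem}

Here \emph{uniruled} means that some genus zero Gromov--Witten invariant, in a non-zero class and with a point constraint, does not vanish.

The proof runs as follows. Suppose that a symplectic six-manifold $M$ contains a flat symplectic four-torus or a $K3$ surface $F$. We blow up a surface $C\subset F$ and inflate along the proper transform of $F$. This subtracts larger and larger multiples of $[C]$ from the symplectic class of $F$. In K\"ahler geometry the Hodge index theorem soon brings the process to a halt. But $b^+(F)=3$, and if $[C]$ and the symplectic class span a positive plane the inflation can be continued for ever. We then build a manifold $M$ with fundamental group $G$ whose canonical class is a combination of disjoint four-tori, arranged so that multiples of these tori of \emph{either sign} can be added to the symplectic class. Running the two deformations together leads to $c_1$.

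The hypotheses in the conjecture of Fine and Panov do not restore boundedness for weak Fano manifolds.

\begin{theorem}\label{rational}
Let $g\geq2$.
\begin{enumerate}
\item For every $d\geq1$ with $d^2<8(g-1)$ there is a connected symplectic surface in $\CP^3$, of degree $d$ and genus $g$, whose blow-up is weak Fano. This blow-up has $b_2=2$ and $c_1^3=62-8d+2g$.
\item There is a simply-connected symplectic weak Fano six-manifold with $c_1^3=4g-4$ and a non-trivial circle action which is Hamiltonian for every $\omega_t$, $t>0$.
\end{enumerate}
\end{theorem}

Taking $d=1$, every even number from $58$ onwards is the degree of a weak Fano blow-up of $\CP^3$. The mechanism can also be localized, and so is present in every symplectic six-manifold.

\begin{theorem}\label{local}
Let $(M,\omega)$ be a compact symplectic six-manifold and $U\subset M$ a Darboux ball. There are a constant $s>0$ and compact symplectic manifolds $(X_k,\omega_k)$, $k\geq2$, such that
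\[
c_1(X_k)^j\cdot[\omega_k]^{3-j}=2s^{3-j}k^2+O(k),\qquad j=0,1,2,3.
\]
Each $X_k$ is obtained from $M$ by blowing up two points and one surface and deforming the symplectic form, with nothing changed outside $U$.
\end{theorem}

Thus a ball can be replaced by a region with the same boundary and any amount of volume above a given bound. In dimension $4$ such a region is a blow-up of the ball \cite{Mc2}, and its volume is at most that of the ball.

We stress that our limiting forms $\omega_0$ are degenerate. The question of Fine and Panov for $[\omega]=c_1$ exactly is \emph{not} settled here. What the theorems show is that a positive answer would have to distinguish $c_1$ from the classes arbitrarily close to it, which is necessary neither in dimension $4$ nor in algebraic geometry.

Earlier results on symplectic Fano six-manifolds assume symmetry and point towards rigidity. Lindsay and Panov \cite{LP} proved that those with a Hamiltonian circle action are simply connected. Classification or finiteness is known under stronger assumptions on the action \cite{Cho,CK,KSZ}. In the other direction, Boucksom, Demailly, P\u{a}un and Peternell \cite[Question 5.3]{BDPP} asked whether $c_1\cdot[\omega]^{n-1}>0$ forces a symplectic manifold to be covered by rational curves. Wu \cite{Wu} recently gave aspherical counterexamples in dimension $10$ and above. They have $c_1^2=0$ and so are not weak Fano. The manifolds of Theorem \ref{main} have $c_1\cdot[\omega_t]^2>0$ for small $t$ as a by-product.

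Several ingredients are due to others. Circle-invariant symplectic forms whose reduced spaces have $b^+>1$ were used to break K\"ahler constraints by McDuff \cite{Mc1}, Karshon \cite{Ka} and Lin \cite{Lin}. The forms in Theorem \ref{rational}(2) are of the type considered by the last two authors. Inflation is due to Lalonde and McDuff \cite{LM}. The fundamental group is prescribed by Gompf's method \cite{Go}, and related constructions in dimension $6$ appear in \cite{Ak,BK,TY}.

\section{From hyperk\"ahler surfaces to weak Fano manifolds}

Cohomology has real coefficients unless stated otherwise, and $[S]$ denotes the class Poincar\'e dual to a submanifold $S$. On a Hermitian line bundle with a unitary connection we write $r=\pi|w|^2$ and let $\theta$ be the connection form, with integral $1$ around each circle. Then $dr\wedge\theta$ extends smoothly over the zero section and is the standard area form on the fibres, while $-d\theta$ represents the Euler class.

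\subsection{Definite pairs}

\begin{definition}
Two closed two-forms $\sigma,\lambda$ on a four-manifold are a \emph{definite pair} if every non-trivial real linear combination of them is symplectic.
\end{definition}

This is close to Geiges's notion of a symplectic couple \cite{Ge}. Any two independent parallel self-dual forms on a hyperk\"ahler four-manifold are a definite pair. Each non-zero parallel self-dual form $\lambda$ is a K\"ahler form for a parallel complex structure $J_\lambda$. The self-dual forms orthogonal to $\lambda$ are real parts of $(2,0)$-forms for $J_\lambda$, and so vanish on $J_\lambda$-complex curves. Hence, if $\sigma$ is parallel and self-dual,
\begin{equation}\label{acute}
[\sigma]\cdot[\lambda]>0\quad\Longrightarrow\quad\text{smooth $J_\lambda$-complex curves are $\sigma$-symplectic.}
\end{equation}

\begin{lemma}\label{torus}
Let $\sigma=dx_1\wedge dx_2+dx_3\wedge dx_4$ on $T^4=\R^4/\Z^4$. For each $k\geq3$ there are a definite pair $(\sigma,\lambda)$ and a connected $\sigma$-symplectic surface $C$ with $[C]=[\lambda]$ and $C\cdot C=4k^2$.
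\end{lemma}

\begin{proof}
Put $\lambda=k(\sigma+dx_1\wedge dx_3+dx_4\wedge dx_2)$. This is $k$ times an integral K\"ahler form on $(T^4,J_\lambda)$, so its class is very ample by Lefschetz's theorem. Let $C$ be a smooth hyperplane section and apply (\ref{acute}).
\end{proof}

\begin{lemma}\label{quartic}
Suppose that $d\geq1$ and $d^2<8(g-1)$. Give $\CP^3$ the Fubini--Study form for which a line has area $1$. There is a smooth quartic $F\subset\CP^3$, with induced form $\sigma$, which carries a definite pair $(\sigma,\lambda)$ and a connected $\sigma$-symplectic surface $C$ of degree $d$ and genus $g$ with $[C]=[\lambda]$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $K3$ lattice, and let $e_1,f_1$ and $e_2,f_2$ be standard bases of two of its hyperbolic summands. The vectors
\[
h=e_1+2f_1,\qquad c=d\,f_1+e_2+(g-1)f_2
\]
are primitive, with $h^2=4$, $h\cdot c=d$ and $c^2=2g-2$. By hypothesis they span a positive plane $\Pi\subset\Lambda\otimes\R$. Choose $v\in\Pi^\perp$ with $v^2>0$, avoiding countably many hyperplanes so that every lattice vector orthogonal to $v$ lies in $\Pi$. No non-zero lattice vector is orthogonal to the positive three-space $P=\Pi\oplus\R v$. By surjectivity of the period map and Yau's theorem \cite{Hu}, there is a marked hyperk\"ahler $K3$ surface $F$ whose parallel self-dual forms span $P$.

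Let $\sigma',\lambda$ be the parallel forms in the classes $h,c$. A lattice vector of type $(1,1)$ for $J_{\sigma'}$ is orthogonal to $P\cap h^\perp$. It therefore lies in $\Pi$ and is a multiple of $h$. So the Picard group of $J_{\sigma'}$ is $\Z h$, and in the same way that of $J_\lambda$ is $\Z c$.

An ample generator of the Picard group of a $K3$ surface has no base points, and is very ample if its square is at least $4$ \cite{SD}. Thus $(F,J_{\sigma'})$ is a smooth quartic, and $c$ is represented by a smooth connected $J_\lambda$-complex curve $C$. It has genus $g$ by adjunction and is $\sigma'$-symplectic by (\ref{acute}). Finally, $\sigma'$ and $\sigma$ are cohomologous K\"ahler forms on the quartic. Moser's theorem gives an isotopy taking $\sigma'$ to $\sigma$, and we transport $\lambda$ and $C$ by it.
\end{proof}

\subsection{Inflating for ever}

\begin{lemma}\label{inflate}
Let $E$ be a compact codimension-two symplectic submanifold of $(X,\omega)$, and let $\nu$ be a closed two-form representing the Euler class of its normal bundle. Suppose that $\omega|_E+\tau\nu$ is symplectic for all $\tau\geq0$. Then there is a closed two-form $\eta$, supported in any given neighbourhood of $E$, such that $[\eta]=[E]$ and $\omega+\tau\eta$ is symplectic for all $\tau\geq0$.
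\end{lemma}

\begin{proof}
Choose a connection on the normal bundle with $d\theta=-\nu$. By the symplectic neighbourhood theorem we may assume that $\omega=\omega|_E+d(r\theta)$ on $\{r<r_0\}$. Take $r_0$ so small that $\omega|_E+u\nu$ is symplectic for all $u\geq-r_0$. Let $\chi(r)$ be non-increasing, with $\chi(0)=1$ and $\chi=0$ near $r_0$, and put
\begin{equation}\label{thom}
\eta=-d(\chi\theta)=\chi\nu-\chi'\,dr\wedge\theta.
\end{equation}
This is a smooth closed form with integral $1$ on each normal disc, so $[\eta]=[E]$. We have
\[
\omega+\tau\eta=\bigl(\omega|_E+(\tau\chi-r)\nu\bigr)+(1-\tau\chi')\,dr\wedge\theta .
\]
The horizontal and vertical spaces are orthogonal for this form. The first term is non-degenerate on the horizontal space and the second is non-degenerate on the vertical space.
\end{proof}

\subsection{Blowing up a surface in a hypersurface}

Let $C$ be a compact connected symplectic surface in a symplectic six-manifold $(M,\omega)$. We write $(X,\omega^\delta)$ for its symplectic blow-up of small size $\delta$, $\pi\colon X\to M$ for the blow-down map and $R$ for the exceptional divisor. We use the standard formulae
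\begin{equation}\label{blow1}
\pi_1(X)=\pi_1(M),\qquad c_1(X)=\pi^*c_1(M)-[R],\qquad[\omega^\delta]=\pi^*[\omega]-\delta[R],
\end{equation}
and, for $x,y\in H^2(M)$,
\begin{equation}\label{blow2}
\pi^*x\cdot\pi^*y\cdot[R]=0,\qquad\pi^*x\cdot[R]^2=-\langle x,C\rangle,\qquad[R]^3=-\deg N_{C/M}.
\end{equation}

\begin{lemma}\label{transform}
Suppose that $C$ lies in a compact four-dimensional symplectic submanifold $F\subset M$, with normal Euler class $e$. Put $\sigma=\omega|_F$ and let $\lambda$ be a closed two-form on $F$ with $[\lambda]=[C]$. For small $\delta$, the proper transform $E\subset X$ of $F$ is a symplectic submanifold with $[E]=\pi^*[F]-[R]$. It can be identified with $F$ so that $\omega^\delta|_E=\sigma-\delta\lambda$ and its normal Euler class is $e-[\lambda]$.
\end{lemma}

\begin{proof}
Let $N_1$ be the normal bundle of $C$ in $F$, and $N_2$ the restriction to $C$ of the normal bundle of $F$. Apply the neighbourhood theorem first to $C\subset F$ and then to $F\subset M$. This identifies $(M,F)$ near $C$ with $(N_1\oplus N_2,N_1)$, with symplectic form $\omega|_C+d(r_1\theta_1+r_2\theta_2)$. The blow-up is the symplectic cut \cite{Le} of $M$ by $r_1+r_2$ at level $\delta$, and $E$ is the cut of $F$ by $r_1$ at the same level. Topologically $E$ is the usual proper transform, and it meets $R$ transversely in a copy of $C$. This gives its class and its normal Euler class.

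Fix a form $\eta_C=-d(\chi(r_1)\theta_1)$ on $F$ as in (\ref{thom}), with $\chi=1$ near $0$. For small $\delta$, the map $r_1\mapsto r_1+\delta\chi(r_1)$ identifies $(F,\sigma-\delta\eta_C)$ with $E$. Again for small $\delta$, the segment from $\sigma-\delta\eta_C$ to $\sigma-\delta\lambda$ consists of cohomologous symplectic forms. Moser's theorem completes the proof.
\end{proof}

\begin{proposition}\label{engine}
In the setting of Lemma \ref{transform}, suppose that $(\sigma,\lambda)$ is a definite pair and that $e=a[\sigma]$ with $a\geq0$. Then there is a closed two-form $\eta$ on $X$, supported in any given neighbourhood of $E$, such that
\[
[\eta]=\pi^*[F]-[R]
\]
and $\omega^\delta+\tau\eta$ is symplectic for all $\tau\geq0$.
\end{proposition}

\begin{proof}
The form $\nu=a\sigma-\lambda$ represents the normal Euler class of $E$, and
\[
\omega^\delta|_E+\tau\nu=(1+a\tau)\sigma-(\delta+\tau)\lambda
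\]
is symplectic for all $\tau\geq0$. Now apply Lemma \ref{inflate}.
\end{proof}

\subsection{Rational examples and circle actions}

\begin{proof}[Proof of Theorem \ref{rational}]
For part 1, apply Proposition \ref{engine} to the surfaces $C\subset F\subset\CP^3$ of Lemma \ref{quartic}, with $a=4$. Since $[F]=c_1(\CP^3)$, equation (\ref{blow1}) gives $[\eta]=c_1(X)$. The forms $\omega_t=t\omega^\delta+(1-t)\eta$ are symplectic for $t\in(0,1]$, and
\[
c_1(X)^3=[E]^3=(4[\sigma]-[\lambda])^2=64-8d+2g-2.
\]
This is positive because $(\sigma,\lambda)$ is a definite pair.

For part 2, take $(F,\sigma,\lambda)$ from Lemma \ref{quartic} with $d=1$. Let $Q\to F$ be a circle bundle with a connection $\theta$ such that $d\theta=\lambda$, and let $X=Q\times_{S^1}S^2$ be the associated sphere bundle. It is simply connected. Let $\mu\colon X\to[-1,1]$ be the height function on the fibres and put
\begin{equation}\label{neck}
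\omega_t=t\sigma+d(\mu\theta)=(t\sigma+\mu\lambda)+d\mu\wedge\theta .
\end{equation}
This is symplectic for $t>0$, and $\mu$ generates the rotation of the fibres.

Let $D_\pm=\{\mu=\pm1\}$. The form $\frac12d((\mu\pm1)\theta)$ has integral $1$ on a fibre and restricts to zero on $D_\mp$, so its class is $[D_\pm]$. Hence $[\omega_0]=[D_+]+[D_-]$, which is the Euler class of the vertical tangent bundle. Since $c_1(F)=0$, this is $c_1(X)$. Finally,
\[
c_1(X)^3=3\int_{-1}^1\mu^2\,d\mu\int_F\lambda^2=4g-4.\qedhere
\]
\end{proof}

Using Lemma \ref{torus} in part 2 gives weak Fano six-manifolds with a Hamiltonian circle action and fundamental group $\Z^4$. So the theorem of Lindsay and Panov also fails for weak Fano manifolds.

\section{Prescribing the fundamental group}

\subsection{Shearing a Kummer surface}\label{kummer}

Let $T$ and $B$ be two copies of $\R^2/\Z^2$, with complex coordinates $x+iy$ and $x'+iy'$. Let $Y$ be the Kummer surface obtained by resolving $(T\times B)/\pm1$, with its elliptic fibration $p\colon Y\to B/\pm1\cong S^2$. For any $a>0$ there is a K\"ahler form $\omega_Y$ equal to
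\[
a\,(dx\wedge dy+dx'\wedge dy')
\]
outside the preimages of four small discs around the singular values of $p$. Fix a fifth small disc $\Delta\subset S^2$, with closure disjoint from theirs. Then $p^{-1}(\Delta)=T\times\Delta$ carries a product form.

The form $(dx'+i\,dy')\wedge(dx+i\,dy)$ extends to a trivialization of the canonical bundle of $Y$. Also, $Y$ is simply connected and $p$ has a section, coming from $\{0\}\times B$. So the complement of a regular fibre is simply connected.

The next lemma is an explicit instance of the known flexibility of symplectic classes on $T^2$-fibrations (compare \cite{DL}).

\begin{lemma}\label{shear}
For every $q\in\R$ there are closed two-forms $\beta',\beta''$ on $Y$, vanishing on $p^{-1}(\Delta)$, with the following properties.
\begin{enumerate}
\item The form $\omega_Y+u\beta'+u^2\beta''$ is symplectic for all $u\in\R$.
\item The form $\beta''$ is pulled back from a two-form on $S^2$ with integral $q$.
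\end{enumerate}
\end{lemma}

\begin{proof}
The five discs have as preimage six disjoint discs in $B$. Choose closed one-forms $\phi,\psi$ on $B$, cohomologous to $dx',dy'$, which vanish on these six discs. After antisymmetrizing, we may assume that both change sign under $-1$. Multiply $\psi$ by a constant so that $a\int_B\phi\wedge\psi=2q$. The form
\[
a\,\bigl((dx+u\phi)\wedge(dy+u\psi)+dx'\wedge dy'\bigr)
\]
on $T\times B$ is closed and invariant under $-1$, and its square does not depend on $u$. Over the six discs it is the flat form, so it descends to $Y$ and matches $\omega_Y$ over the five discs. Take $\beta'=a(\phi\wedge dy+dx\wedge\psi)$ and $\beta''=a\,\phi\wedge\psi$.
\end{proof}

\subsection{Sums along four-tori}

We use the following statement, which is established in the proof of \cite[Theorem 4.1]{Go}.

\begin{theorem}[Gompf]\label{gompf}
Let $G$ be a finitely presented group. There are a closed oriented surface $\Sigma$, a symplectic form on $\Sigma\times T^2$ which is a small perturbation of a product form, and disjoint symplectic tori $T_1,\ldots,T_m\subset\Sigma\times T^2$ with trivial normal bundles, such that
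\[
\pi_1(\Sigma\times T^2)\big/\langle\!\langle\pi_1(T^2),\pi_1(T_1),\ldots,\pi_1(T_m)\rangle\!\rangle\cong G.
\]
There is a disc $\Delta_0\subset\Sigma$ such that $\Delta_0\times T^2$ misses the $T_j$ and carries the product form.
\end{theorem}

To explain the last sentence, Gompf's tori lie over curves in $\Sigma$, and his perturbation is the wedge product of a closed one-form on $\Sigma$ with one on $T^2$. Adding an exact form, the first can be made to vanish on a disc away from the curves.

\begin{proposition}\label{base}
Let $G$ be a finitely presented group. There are a compact symplectic six-manifold $(M,\omega)$ with $\pi_1(M)\cong G$, a symplectic submanifold $F\subset M$ and a subspace $V\subset H^2(M)$ with the following properties.
\begin{enumerate}
\item $F$ is the torus $(T^4,\sigma)$ of Lemma \ref{torus}, and has trivial normal bundle.
\item $V$ contains $c_1(M)$ and $[F]$. The product of any two classes in $V$ vanishes, and every class in $V$ restricts to zero on $F$.
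\item For every $\xi\in V$ there are closed two-forms $\beta',\beta''$ on $M$, vanishing on a fixed neighbourhood of $F$, such that $[\beta'']=\xi$ and $\omega+u\beta'+u^2\beta''$ is symplectic for all $u\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z=(\Sigma\times T^2)\times T^2=\Sigma\times T^4$, where the first factor is given by Theorem \ref{gompf} and both copies of $T^2$ have area $1$. We choose $m+2$ disjoint symplectic four-tori $H_j\subset Z$, each with trivial normal bundle and each written as a symplectic product $H_j=T_j'\times T_j''$.

For $j\leq m$ let $H_j=T_j\times T^2$, with $T_j'=T_j$. Let $H_{m+1}$ and $H_{m+2}$ be the fibres over two points of $\Delta_0$. We take $T_{m+1}'$ to be the first factor of $T^4=T^2\times T^2$ and $T_{m+2}'$ to be the second. Let $F$ be the fibre over a third point of $\Delta_0$. It has property 1.

Let $Y_j$ be the Kummer surface of \S\ref{kummer}, with $a$ equal to the area of $T_j'$. Identify $T_j'$ symplectically with the fibre over the centre of $\Delta$, using a linear identification when $j>m$. We define $M$ to be the symplectic sum \cite{Go} of $Z$ with all the manifolds $Y_j\times T_j''$ along the $H_j$. Explicitly, a framing of the normal bundle identifies a neighbourhood of $H_j$ with the product of $H_j$ and a small disc. Write $w$ for the coordinate on the disc in $Z$ and $w'$ for that in $Y_j\times T_j''$. We remove the centres and identify the punctured discs by an area-preserving map which exchanges their ends. The framings in $Z$ are specified below. Write $H_j'\subset M$ for a parallel copy of $H_j$ in the gluing region, and let $V$ be the span of the classes $[H_j']$.

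\smallskip
\emph{The fundamental group.} The complement of $H_j$ in $Y_j\times T_j''$ has fundamental group $\pi_1(T_j'')$. The fundamental group of the gluing region maps onto this, with kernel generated by $\pi_1(T_j')$ and the meridian. By van Kampen's theorem, the $j$th sum has the effect of killing $\pi_1(T_j')$, whatever the framing. So $\pi_1(M)\cong G$ by Theorem \ref{gompf}.

\smallskip
\emph{The first Chern class.} The canonical bundle of $Z$ is isomorphic to the pull-back of that of $\Sigma$. It therefore has a section $\Omega$ which vanishes only along finitely many fibres over $\Delta_0$, away from the $H_j$ and $F$. Over $\Delta_0$ we take $\Omega$ to be the product of a $(1,0)$-form on $\Delta_0$ and a constant form on $T^4$.

Let $\Omega_j$ be a constant $(2,0)$-form on $H_j\cong T\times T_j''$, and use a product almost complex structure near $H_j$. The ratio $\Omega/(dw\wedge\Omega_j)$ is a map $H_j\to\C^*$. Changing the framing changes its homotopy class by an arbitrary element of $H^1(H_j;\Z)$. We choose the framing for which it is null-homotopic. For $j>m$ this is the product framing. We can then assume that $\Omega=dw\wedge\Omega_j$ near $H_j$.

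The canonical bundle of $Y_j\times T_j''$ has a nowhere-vanishing section equal to $dw'\wedge\Omega_j$ near $H_j$. Interpolating between $dw$ and $dw'$ across each gluing annulus gives a section of the canonical bundle of $M$. Its zero set consists of fibres over $\Delta_0$ and parallel copies of the $H_j'$. The fibres over $\Delta_0$, including $F$, are isotopic in $M$ to $H_{m+1}'$. Hence $c_1(M)$ and $[F]$ lie in $V$. The $H_j'$ have trivial normal bundles and are disjoint from each other and from $F$. This proves property 2.

\smallskip
\emph{The deformations.} Write $\xi=\sum q_j[H_j']$. Apply Lemma \ref{shear} to $Y_j$ with $q=q_j$, and pull the resulting forms back to $Y_j\times T_j''$. They vanish on the gluing region, so extend by zero to forms $\beta_j',\beta_j''$ on $M$. The form $\beta_j''$ is pulled back from a compactly supported form of integral $q_j$ on the punctured sphere, so its class is $q_j[H_j']$. The supports for different $j$ are disjoint. Thus $\beta'=\sum\beta_j'$ and $\beta''=\sum\beta_j''$ have property 3.
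\end{proof}

\subsection{The blow-up and its Gromov--Witten invariants}

We need two facts about uniruled manifolds (see \cite[\S3]{LR}). First, suppose that a class $A\neq0$ has a non-zero genus zero invariant with a point constraint. Then $\langle c_1,A\rangle>0$ by the dimension formula. Moreover, by deformation invariance, $A$ has positive area for every symplectic form in the same deformation class. The second fact is the following.

\begin{theorem}[Hu--Li--Ruan \cite{HLR}]\label{hlr}
A symplectic blow-up of a compact symplectic manifold $M$ is uniruled if and only if $M$ is uniruled.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M$, $F$ and $V$ from Proposition \ref{base}. Take $C\subset F$ from Lemma \ref{torus}, with $4k^2>b$, and let $(X,\omega^\delta)$ be a small blow-up of $M$ along $C$. Then $\pi_1(X)\cong G$. We have $c_1(M)^3=0$ and $\langle c_1(M),C\rangle=0$, so (\ref{blow1}) and (\ref{blow2}) give
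\[
c_1(X)^3=\deg N_{C/M}=4k^2>b.
\]

Let $\beta',\beta''$ be the forms associated with $\xi=c_1(M)-[F]\in V$. They vanish near $F$, so we may regard them as forms on $X$. Let $\eta$ be given by Proposition \ref{engine}, with $a=0$ and with support disjoint from those of $\beta'$ and $\beta''$. Put
\[
\omega_t=t^2\omega^\delta+t\beta'+\beta''+\eta .
\]
Suppose that $t>0$. On the support of $\eta$ this form is $t^2(\omega^\delta+t^{-2}\eta)$. On the supports of $\beta'$ and $\beta''$ it is $t^2(\omega+t^{-1}\beta'+t^{-2}\beta'')$. Elsewhere it is $t^2\omega^\delta$. So $\omega_t$ is symplectic. At $t=0$,
\[
[\omega_0]=\pi^*\bigl(c_1(M)-[F]\bigr)+\pi^*[F]-[R]=c_1(X).
\]
Since $t^{-2}\omega_t\to\omega^\delta$ as $t\to\infty$, all the $\omega_t$ with $t>0$ are deformation equivalent to $\omega^\delta$ and have this first Chern class. Hence $(X,\omega_1)$ is weak Fano.

By Theorem \ref{hlr}, it remains to show that $M$ is not uniruled. Apply Proposition \ref{base} with $\xi=-c_1(M)$. The resulting forms $t^2\omega+t\beta'+\beta''$ are symplectic and deformation equivalent to $\omega$ for $t>0$, and their classes tend to $-c_1(M)$ as $t\to0$. A class $A$ with positive area for all of them has $\langle c_1(M),A\rangle\leq0$. So it has no non-zero genus zero invariant with a point constraint.
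\end{proof}

\section{Adding volume inside a ball}

To prove Theorem \ref{local} we replace the closed hyperk\"ahler surface by a small piece of a cotangent bundle.

\subsection{The local model}\label{model}

Let $S$ be a Riemann surface of genus $2$. Identify $T^*S$ with the total space of the canonical bundle $K_S$. Its standard symplectic form $\sigma_0$ is then the real part of a holomorphic two-form. The hyperbolic metric gives a Chern connection $\theta$ on $K_S$ for which $-d\theta$ is an area form on $S$ of integral $2$.

Define $\lambda_0=-d(\chi\theta)$ as in (\ref{thom}), with $\chi'(0)<0$. This is a closed $(1,1)$-form dual to the zero section, with support as close to it as we wish. It is semi-positive everywhere and positive near $S$. We have $\sigma_0\wedge\lambda_0=0$ by type, so
\begin{equation}\label{line}
(\sigma_0+u\lambda_0)^2=\sigma_0^2+u^2\lambda_0^2>0\qquad\text{for all }u\in\R.
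\end{equation}

For $k\geq2$, choose a small holomorphic section $\gamma$ of $K_S^k$ with simple zeros and let $C_k=\{w\in K_S:w^k=\gamma\}$. This is a smooth connected complex curve close to $S$, with $[C_k]=k[\lambda_0]$ and $C_k\cdot C_k=2k^2$. On $C_k$ the form $\sigma_0$ vanishes and $\lambda_0$ is positive. Hence $C_k$ is symplectic for $\sigma_0+\epsilon\lambda_0$ whenever $\epsilon>0$.

\subsection{Inserting the model}

We use Gromov's $h$-principle for isotropic immersions \cite{Gr,EM} in the following form. Let $f$ be a map from a closed surface to a symplectic six-manifold, with $f^*[\omega]=0$, which is covered by an isotropic monomorphism of tangent bundles. Then $f$ is homotopic to an isotropic immersion. By general position this can be taken to be an embedding.

\begin{proof}[Proof of Theorem \ref{local}]
Blow up two points of $U$ by the same small amount. Call the result $(M',\omega')$, and let $U'$ be the region which replaces $U$. Let $A\in H_2(U';\Z)$ be the difference of the classes of lines in the two exceptional divisors. Both $[\omega']$ and $c_1$ vanish on $A$.

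Represent $A$ by a map $f\colon S\to U'$. The complex bundles $f^*TM'$ and $TS\otimes\C$ are trivial, so $f$ is covered by an isotropic monomorphism. We obtain an embedded isotropic copy of $S$ in $U'$ in the class $A$. Its symplectic normal bundle has degree $\langle c_1,A\rangle=0$. By the isotropic neighbourhood theorem, $S$ has a neighbourhood $(W_1\times D_1,\sigma_0+\alpha)$, where $W_1\subset T^*S$ is a disc bundle and $(D_1,\alpha)$ is a standard disc. Choose a smaller disc bundle $W$ and a smaller disc $D$, and take $\lambda_0$ with compact support in $W$. Let $4s$ be the area of $D$, and let $D_s\subset D$ be the concentric disc of area $s$.

A suitable multiple of a form dual to the first exceptional divisor is a closed two-form $\zeta$, compactly supported in $U'$, with $\int_S\zeta=2=\int_S\lambda_0$. Then $\zeta-\lambda_0$ is exact on $W_1\times D_1$. After adding an exact form we may assume that $\zeta=\lambda_0$ on $W\times D$. Fix a small $\epsilon>0$ and deform $\omega'$ linearly to $\omega''=\omega'+\epsilon\zeta$. On $W\times D$ this form is $(\sigma_0+\epsilon\lambda_0)+\alpha$. Nothing so far depends on $k$.

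Let $(X_k,\omega^\delta)$ be the blow-up of $(M',\omega'')$ along $C_k\times\{0\}$, of small size $\delta<s$. Let $N\subset X_k$ be the region which replaces $W\times D$, and let $E\subset N$ be the proper transform of $W\times\{0\}$. Although $W$ is not compact, the proofs of Lemmas \ref{inflate} and \ref{transform} apply. We use compactly supported cohomology in Moser's theorem, and outside a compact subset of $W$ we keep the product neighbourhood and the trivial connection. Thus $E\cong W$ has symplectic form $\sigma_0+(\epsilon-\delta k)\lambda_0$, and its normal Euler class is represented by $\nu=-k\lambda_0$. The hypothesis of Lemma \ref{inflate} holds by (\ref{line}).

We obtain a closed form $\eta$ on $N$, dual to $E$ and supported over $W\times D_s$, such that $\omega^\delta+\tau\eta$ is symplectic for all $\tau\geq0$. There is a compact set $K\subset W$, over whose interior the blow-up takes place, such that on $(W\setminus K)\times D$ the form $\eta$ is pulled back from a non-negative two-form $\alpha_1$ on $D$ of integral $1$.

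We now correct $\eta$ so that the deformation extends over $X_k$. Choose a two-form $\alpha_2$ of integral $1$, compactly supported in $D\setminus\overline{D_s}$, with $s\alpha_2<\alpha$. Then
\[
\kappa_\tau=\omega^\delta+\tau(\eta-\alpha_2),\qquad0\leq\tau\leq s,
\]
is symplectic on $N$. Moser's theorem gives a compactly supported isotopy $\psi_\tau$ of $D$ with $\psi_\tau^*\alpha=\alpha+\tau(\alpha_1-\alpha_2)$. Let $\rho\colon W\to[0,1]$ vanish near $K$ and equal $1$ outside a compact set. Define a diffeomorphism of $N$ to be the identity over $K$ and elsewhere by
\[
\Psi_\tau(w,z)=\bigl(w,\psi_{\tau\rho(w)}(z)\bigr).
\]
Then $(\Psi_\tau)_*\kappa_\tau$ equals $\omega^\delta$ outside a compact subset of $N$. It therefore extends to a path of symplectic forms on $X_k$. Let $\omega_k$ be the form at $\tau=s-\delta$.

The group $H^2_c(N)\cong H_4(N)$ is spanned by $[R]$, so $[\omega_k]-[\omega^\delta]$ is a multiple of $[R]$. A fibre of $R\to C_k$ has intersection number $1$ with $E$ and $-1$ with $R$. Near it, $\alpha_2$ vanishes and $\Psi_\tau$ is the identity. So its area has increased by $s-\delta$, and
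\[
[\omega_k]=\pi^*[\omega'']-s[R],\qquad c_1(X_k)=\pi^*c_1(M')-[R].
\]
The surface $C_k$ has class $kA$ and its normal bundle has degree $2k^2$. The theorem now follows from (\ref{blow2}).
\end{proof}

\section{Concluding remarks and questions}

The manifolds of Theorem \ref{main} are blow-ups, but near $c_1$ they cannot be blown down along $R$. By (\ref{blow2}),
\[
[\omega_t]^2\cdot[R]\longrightarrow c_1(X)^2\cdot[R]=-4k^2\qquad\text{as }t\to0.
\]
So for small $t$ no symplectic hypersurface represents $[R]$. This differs from dimension $4$, where an exceptional class has a symplectic representative for every form in the deformation class. A six-dimensional minimal model programme, as proposed in \cite{LR}, must deform the symplectic form before it can contract such a divisor.

Our paths cannot be made symplectic at $t=0$ by a circle-invariant adjustment. In (\ref{neck}), an invariant symplectic form in the class $c_1$ would induce a symplectic form in the zero class on the reduced $K3$ surface at the middle level. We do not know what happens when the symmetry is dropped.

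\begin{question}
Does the sphere bundle of Theorem \ref{rational}(2) carry a symplectic form with $[\omega]=c_1$?
\end{question}

Since $b_2=23$, a single such form would give a non-K\"ahler symplectic Fano six-manifold.

Finally, the constructions need at least two independent classes in $H^2$. When $b_2=1$ the notions of weak Fano and Fano agree up to scale. This suggests that the following is the case of the question of Fine and Panov in which to look first for rigidity.

\begin{question}
Is $c_1^3$ bounded on compact symplectic six-manifolds with $b_2=1$ and $c_1\cdot[\omega]^2>0$?
\end{question}

\end{document}
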